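\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}

\title{Catching and Losing Puppies:\\ The Limits of Mobile Beacon Routing in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A human and a puppy are confined to a track in the plane. The puppy is infinitely fast and always runs to a local minimum of its Euclidean distance to the human. Abrahamsen et al.\ proved that the human can catch the puppy on every generic smooth simple closed curve and on the boundary of every simple polygon. We extend their theorem to all piecewise $C^1$ simple closed curves without cusps, with no genericity assumption, and we show that cusps cannot be allowed. We then answer negatively their questions about more general tracks. There is a connected plane straight-line graph with only one cycle, and a polygon with only one hole, on which the human can never catch the puppy, however the puppy breaks ties. The graph disproves a conjecture of Ockenfels, Okamoto, and Schnider.
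\end{abstract}

\section{Introduction}

Your puppy has run off again, this time in a park whose paths may fork. Neither of you may step on the grass. The puppy wants to come back and is much faster than you, but it refuses to take any step that increases its straight-line distance to you. Can you always get it back?

More precisely, the \emph{track} is a compact connected subset of the plane, containing a \emph{human} $h$ and a \emph{puppy} $p$. The human walks along the track at will. The puppy runs along the track to decrease $|h-p|$ whenever it can. The human \emph{catches} the puppy when $h=p$.

Biro asked in 2013 whether the human always succeeds on a simple closed curve. Abrahamsen, Erickson, Kostitsyna, L\"offler, Miltzow, Urhausen, Vermeulen, and Viglietta~\cite{puppies} proved this for generic $C^3$ curves and, by a further perturbation argument, for polygons. They asked whether the same holds on every plane straight-line graph and inside every polygon with holes. In this paper we remove their genericity assumptions and settle both questions.

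\subsection{Related work}

The problem grew out of beacon routing~\cite{biro}, in which stationary magnets pull a point through a polygon. The human can catch the puppy inside any simple polygon~\cite[Section~2]{puppies}. On a plane tree it suffices to walk toward the puppy, which is then confined to a shrinking subtree.

The closest later work is by Ockenfels, Okamoto, and Schnider~\cite{oos}. They proved that the human wins on every connected plane graph with horizontal and vertical edges, and conjectured that orthogonality is unnecessary.

The earlier negative results that we know of either allow crossings or separate the two domains. The puppy escapes on a curve that winds twice around a circle~\cite{puppies}. As reported in~\cite{oos}, Brunck, L\"offler, and Silveira found a self-crossing example with rotation number one. Abel et al.~\cite{abel} found a polygon in which the puppy cannot be caught by a human restricted to its boundary or exterior.

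\subsection{Our results}

We use the model of~\cite{puppies,oos}. A configuration $(h,p)$ is \emph{stable} if $p$ is a local minimum of the distance to $h$ on the track. Otherwise the puppy runs so as to decrease this distance while the human stands still. If several directions are available, it may take any of them. In a stable configuration the human may walk, and the puppy moves continuously to keep the configuration stable until it has to run again. Inside a polygon, the puppy runs straight toward the human or slides along a boundary edge. We assign positive duration to runs, so that every motion is a continuous path of configurations.

A simple closed curve is \emph{piecewise smooth} if it consists of finitely many regular $C^1$ arcs. A \emph{corner} is a point where the incoming and outgoing unit tangents $T_-$ and $T_+$ differ. It is a \emph{cusp} if $T_+=-T_-$. We prove three results.
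\begin{itemize}
\item The human can catch the puppy on every piecewise smooth simple closed curve without cusps (Theorem~\ref{thm:catch}). This contains both cases of the main theorem of~\cite{puppies}. The human needs to observe the puppy's position only once.
\item On some piecewise smooth simple closed curves with cusps, the puppy can escape forever by breaking ties suitably (Theorem~\ref{thm:cusp}).
\item On some connected plane straight-line graph with one cycle and maximum degree three, and inside some polygon with one hole, the puppy escapes forever however it breaks ties (Theorem~\ref{thm:lose}). One cycle and one hole are the fewest possible.
\end{itemize}

Section~\ref{sec:warmup} presents the curve with cusps. Sections~\ref{sec:diagrams} and~\ref{sec:strategies} prove the positive result. They use the attraction diagram, the dual diagram, and the idea of examining a point of the convex hull, all of which come from~\cite{puppies}. We replace the count of critical cycles in that paper, which needs genericity, by a separation argument for compact sets. Section~\ref{sec:graphs} constructs the graph and the polygon.

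\section{Warmup: escaping through cusps}\label{sec:warmup}

We build our counterexamples as periodic tracks in a strip and then close them up. In the following lemma, a point on an edge is identified by the ratio in which it divides that edge.

\begin{lemma}\label{lem:wrap}
Let $G_\infty$ be a plane straight-line graph that is invariant under a horizontal translation $\tau$ and finite modulo $\tau$. Fix finitely many strict inequalities $(a-b)\cdot(c-d)>0$ satisfied by points of $G_\infty$. For all large $n$, the graph $G_\infty/\tau^n$ has a plane straight-line drawing in which these inequalities and all their translates hold.
\end{lemma}

\begin{proof}
Let $2\pi R$ be the length of the translation $\tau^n$. Move each vertex $(x,y)$ to the point $(R+y)(\sin(x/R),\cos(x/R))$, and draw the edges straight. The translation $\tau$ becomes a rotation. Up to a rigid motion, each bounded portion of $G_\infty$ is reproduced with an error that tends to zero as $n\to\infty$. Thus the inequalities persist and nearby edges do not cross. Edges that are far apart lie in disjoint sectors.
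\end{proof}

As on the double loop of~\cite{puppies}, our puppy shadows the human on a parallel strand.

\begin{theorem}\label{thm:cusp}
There is a piecewise smooth simple closed curve with cusps, and an initial configuration, from which the puppy can break ties so that it is never caught.
\end{theorem}

\begin{proof}
For $k\in\Z$, let $c_k=(k,4(-1)^k)$ and $a_k=(k+2,0)$. Let the \emph{strand} $S_k$ be the polygonal path $c_ka_kc_{k+1}$. The strands form a simple periodic path with the following property.
\begin{quote}
$(*)$ Let $h$ be either end of $S_k$. Along $S_{k+2}$, traversed from the corresponding end, the distance to $h$ has positive derivative.
\end{quote}
By symmetry it suffices to check $k=0$, at the start of each segment:
\begin{align*}
(c_2-c_0)\cdot(a_2-c_2)&=4, & (a_2-c_0)\cdot(c_3-a_2)&=12,\\
(c_3-c_1)\cdot(a_2-c_3)&=2, & (a_2-c_1)\cdot(c_2-a_2)&=10.
\end{align*}
Near $c_2$, property $(*)$ involves only $h\in\{c_{-1},c_0,c_1\}$. A point leaving $c_2$ along \emph{either} incident edge moves strictly away from $c_0$ and strictly toward $c_{-1}$ and $c_1$. The same then holds for all directions in, or close to, the cone spanned by these two edges. The other points $c_k$ are symmetric.

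Close up the path using Lemma~\ref{lem:wrap}. In a tiny disk around each $c_k$, bend one edge so that it arrives tangent to the other with zero curvature, without crossing it and using only directions close to that cone. Now every $c_k$ is a cusp, and $(*)$ still holds.

While the human is on $S_k$, the puppy behaves as though the track were just $S_{k+2}$. To see that this is legal, suppose that an end $c$ of $S_{k+2}$ is a local minimum of the distance on $S_{k+2}$. Then $(h-c)\cdot e\le0$, where $e$ is the unit vector along which both strands leave $c$. At arc length $s$ along the other strand, the squared distance is
\[
|h-c|^2-2s\,(h-c)\cdot e+s^2+o(s^2),
\]
so $c$ is a local minimum on the whole track.

When the human is at an end of $S_k$, the puppy rests at the corresponding end of $S_{k+2}$, by $(*)$. It can therefore stay two strands ahead, whichever strand the human takes next.
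\end{proof}

\section{Diagrams of piecewise smooth tracks}\label{sec:diagrams}

Throughout Sections~\ref{sec:diagrams} and~\ref{sec:strategies}, the track is a piecewise smooth simple closed curve without cusps. We scale it to length $1$ and parametrize it by arc length as a periodic map $\gamma\colon\R\to\R^2$.

\subsection{Configurations}

The human is at $h=\gamma(x)$. Following~\cite[Section~5.1]{puppies}, we give the puppy a heading as well as a position. At parameter $y$ it is at $p=\gamma(s(y))$ and faces the unit vector $T(y)$. Here $s$ is continuous and nondecreasing with $s(y+1)=s(y)+1$, and $T$ is continuous with period $1$. Each corner has a \emph{turning interval} $[y_-,y_+]$, on which $s$ is constant and $T$ turns from $T_-$ to $T_+$ through an angle less than $\pi$. Elsewhere $s$ is strictly increasing and $T(y)=\gamma'(s(y))$.

Until the puppy is caught, we may assume that $x<s(y)<x+1$. Such a configuration $(x,y)$ is \emph{forward}, \emph{backward}, or \emph{critical} if
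\[
f(x,y)=(h-p)\cdot T(y)
\]
is positive, negative, or zero, respectively. A critical configuration is \emph{unstable} if $(x,y-\e)$ is backward and $(x,y+\e)$ is forward for all small $\e>0$. We use only two consequences of the model.
\begin{enumerate}
\item[(R1)] While the configuration is forward, $y$ does not decrease. While it is backward, $y$ does not increase.
\item[(R2)] If the human waits, the puppy comes to rest, and then stays put until the human moves. It rests only in critical configurations that are not unstable.
\end{enumerate}
Its behavior at degenerate critical configurations is otherwise arbitrary.

\subsection{The attraction diagram and its dual}

Put $r=s(y)-x$. Modulo $(x,y)\sim(x+1,y+1)$, the configurations form the closed annulus $A=(\R/\Z)\times[0,1]$, with coordinates $(y,r)$. The puppy is caught on the \emph{lower boundary} $r=0$ and on the \emph{upper boundary} $r=1$.

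A point of the lower boundary is \emph{good} if all interior configurations near it are backward. A point of the upper boundary is \emph{good} if all interior configurations near it are forward. The remaining boundary points are \emph{bad}. Our \emph{attraction diagram} is the compact set $K\subset A$ consisting of the critical configurations and the bad points.

\begin{lemma}\label{lem:bad}
\textup{(a)} At every bad point, $h=p$ is a corner. In all critical configurations near a bad point of the lower (upper) boundary, the human is strictly before (after) that corner.

\textup{(b)} The points $(y,0)$ and $(y,1)$ are never both bad.
\end{lemma}

\begin{proof}
Suppose that $h$ and $p$ are distinct nearby points of one $C^1$ arc, and that $T(y)$ is the tangent of that arc at $p$. The chord is then almost parallel to $T(y)$. Hence the configuration is backward if $h$ precedes $p$, and forward if $h$ follows $p$. This proves~(a).

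For (b), let $y$ lie in a turning interval $[y_-,y_+]$. If $y<y_+$, then near $(y,0)$ both points lie on the incoming arc, and the direction from $h$ to $p$ is close to $T_-$. So $(y,0)$ is good if $T(y)\cdot T_->0$. Symmetrically, if $y>y_-$ and $T(y)\cdot T_+>0$, then $(y,1)$ is good. This settles the cases $y=y_\pm$. For all other $y$ in the interval, $T(y)$ is a positive combination of $T_-$ and $T_+$, because the corner is not a cusp. Thus one of the two inner products is positive.
\end{proof}

Let $n(y)$ be the left unit normal of $T(y)$. At every point of $K$ we have $h=p+d\,n(y)$ for a unique real number $d$. Define
\[
L\colon K\to(\R/\Z)\times\R,\qquad L(y,r)=(y,d).
\]
The image $L(K)$ is the \emph{dual diagram}. The map $L$ is injective. Indeed, on critical configurations $d\neq0$ and $(y,d)$ determines $h$, while on bad points $d=0$ and Lemma~\ref{lem:bad}(b) applies. Hence $L$ is a homeomorphism onto its image.

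We use the following classical criterion of Borsuk and Eilenberg~\cite{eilenberg}. \emph{A compact set $C\subset(\R/\Z)\times\R$ is avoided by some path joining the two ends of the cylinder if and only if the first coordinate $C\to\R/\Z$ lifts to a continuous map $C\to\R$.} We call such a set \emph{inessential}, and we regard $A$ as a subset of the cylinder. Since $L$ preserves $y$, a compact subset of $K$ is inessential exactly when its image under $L$ is.

\subsection{Exits}

A critical configuration $(x,y)$ is an \emph{exit} if
\begin{enumerate}
\item[(i)] the ray from $h$ pointing away from $p$ meets the track only at $h$, and
\item[(ii)] the two one-sided derivatives of $\gamma$ at $x$ have nonzero inner products of the same sign with $T(y)$.
\end{enumerate}
By (i), the vertical ray from $L(x,y)$ pointing away from the circle $d=0$ contains no other point of $L(K)$.

By (ii), $f$ is strictly monotone in $x$ near an exit. So the exit has an open rectangular neighborhood in the $(x,y)$-plane, its \emph{box}, in which the critical configurations form the graph $x=\xi(y)$ of a continuous function. One side of this graph is forward and the other is backward.

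If the box is small, every point of the graph is again an exit. Its ray meets the track only once near $h$, by monotonicity, and misses the rest of the track, by compactness. Thus the set $E$ of exits is open in $K$.

\begin{lemma}\label{lem:inessential}
The compact set $K\setminus E$ is inessential.
\end{lemma}

\begin{proof}
Enclose the track in a closed disk whose boundary touches it at a point $h_0=\gamma(x_0)$. Two branches of the track leave $h_0$. Their unit directions $v_1,v_2$ are distinct, because $h_0$ is not a cusp. To each point $P\in K\setminus E$ with $h=h_0$ we assign one of these branches. The assignment will be locally constant, and every point of $K\setminus E$ near $P$ will have the human on the assigned branch or at $h_0$.

If $P$ is a bad point, Lemma~\ref{lem:bad}(a) provides the branch. Otherwise, let $u$ be the unit vector from $p$ toward $h_0$. It points strictly out of the disk, so (i) holds at $P$, and neither $v_1$ nor $v_2$ equals $u$. Since (ii) must fail, $v_1$ and $v_2$ lie in one closed half-plane bounded by the line $\R u$. They therefore make different positive angles with $u$. Suppose that $v_1$ makes the smaller angle. Then $v_1$ is not parallel to $u$, and $v_2$ lies outside the closed convex cone spanned by $u$ and $v_1$.

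Consider a critical configuration near $P$ in which $h\ne h_0$ lies on the branch of $v_1$. It satisfies (ii), and its ray meets this branch near $h_0$ only at $h$. The ray lies in a slight enlargement of the cone above, placed at $h_0$, so it misses the other branch near $h_0$. By compactness it also misses the rest of the track. The configuration is therefore an exit, and we may assign the branch of $v_2$ to $P$. The comparison of angles is preserved near $P$, so this assignment is locally constant.

Now lift the coordinate $x\bmod1$ on $K\setminus E$ to the interval $[x_0,x_0+1]$. Where $h=h_0$, use the value $x_0$ if the assigned branch follows $h_0$, and $x_0+1$ if it precedes $h_0$. This lift is continuous. Since $y-x=(y-s(y))+r$ is a continuous real function on $A$, the coordinate $y$ lifts as well.
\end{proof}

Call a connected component of the backward set \emph{low} if it contains all interior configurations near some good point of the lower boundary. Define \emph{high} components of the forward set in the same way, using the upper boundary.

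\begin{lemma}\label{lem:key}
There is an exit whose box has its backward side in a low component and its forward side in a high component.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:inessential}, some path from $d=-\infty$ to $d=+\infty$ meets $L(K)$ only in images of exits. These form a compact subset of the path, on which $d\neq0$. If the path meets an exit with $d>0$, cut it at the first one and continue vertically upward. If the resulting path meets an exit with $d<0$, replace everything before the last one by the downward vertical ray. The new path meets $L(K)$ in at most two points, both images of exits.

Remove from $K$ the critical arcs in small boxes around these exits. The remaining compact set $K'$ is inessential, because the new path avoids $L(K')$. Hence there is a path in $A\setminus K'$ from the lower boundary to the upper boundary, lying otherwise in the interior of $A$. Its endpoints are good, so it starts in a low component and ends in a high component.

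Form a graph whose nodes are the components of the backward set and of the forward set. For each removed arc, join the two components that border it. This graph is bipartite and has at most two edges, and we have just shown that it connects a low node to a high node. A shortest path between these nodes has odd length, so it is a single edge.
\end{proof}

\section{Strategies with a single look}\label{sec:strategies}

By a \emph{walk} we mean a finite sequence of moves, each a prescribed distance forward or backward along the track, separated by pauses in which the puppy comes to rest.

\begin{lemma}\label{lem:barrier}
Let $(x,\eta)$ lie in a low component. There is a walk starting at $x$ that catches every puppy starting at a parameter $y<\eta$. The same holds for a high component and $y>\eta$.
\end{lemma}

\begin{proof}
The two statements are symmetric, so we prove the first. A low component is open and connected. It therefore contains a path from $(x,\eta)$ made of finitely many horizontal and vertical segments in the $(x,y)$-plane, whose last segment is horizontal and ends on the lower boundary. All points of the path except the last are backward.

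The human follows the $x$-coordinate of this path and pauses at each vertical segment. We claim that the puppy stays below the path. By (R1), it cannot rise to the height of a horizontal segment. During a pause, it cannot rise to the first point of the vertical segment, and by (R2) it cannot rest on that segment. So it comes to rest below the entire segment.

If the path ends at $(x',\eta')$, then $x'=s(\eta')\ge s(y)$ at the end of the walk. The puppy has therefore been caught.
\end{proof}

\begin{theorem}\label{thm:catch}
On every piecewise smooth simple closed curve without cusps, the human can catch the puppy from every initial configuration, however the puppy breaks ties. Moreover, there are a point of the track and two walks, depending only on the track, such that the human succeeds by going to that point, looking once at the resting puppy, and performing one of the two walks.
\end{theorem}

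\begin{proof}
Take the box from Lemma~\ref{lem:key}. Assume that its side $x<\xi(y)$ lies in a high component $F$ and its side $x>\xi(y)$ lies in a low component $B$. For the other arrangement, exchange left and right below. In each of three cases we choose the point $x^*$ at which the human looks.

First suppose that $\xi(y')>\xi(y'')$ for some $y'<y''$. Choose $x^*$ strictly between these two values. Then $(x^*,y')\in F$ and $(x^*,y'')\in B$. Every puppy satisfies $y>y'$ or $y<y''$, so Lemma~\ref{lem:barrier} applies.

Next suppose that $\xi$ is nondecreasing and not constant. Only countably many of its values are taken more than once, so we can choose a value $x^*=\xi(y^*)$ that is taken exactly once. Fix $y'<y^*<y''$ in the box. The vertical segment from $(x^*,y')$ to $(x^*,y'')$ lies in $B$ below $y^*$ and in $F$ above $y^*$, and $(x^*,y^*)$ is unstable. By (R2), the resting puppy has $y<y'$ or $y>y''$, and again Lemma~\ref{lem:barrier} applies.

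Finally, suppose that $\xi$ is constant, with value $x^*$. Fix any $y'<y^*<y''$ in the box. If the puppy rests at $y\le y^*$, the human increases $x$ slightly. All configurations in the box with $x>x^*$ are backward, so $y$ cannot rise above $y^*$. The puppy is now below the point $(x,y'')\in B$. If instead $y>y^*$, the human decreases $x$ slightly, and the puppy stays above $(x,y')\in F$. In both cases Lemma~\ref{lem:barrier} completes the strategy.
\end{proof}

\section{Tracks with branches}\label{sec:graphs}

The puppy of Section~\ref{sec:warmup} waits at a cusp and then chooses the strand that matches the human's. We now force this choice geometrically, by replacing the cusp with a junction and a short dead end. The puppy waits in the dead end until the human crosses a certain line. The human's two strands cross that line at different points, which are seen from the junction in different directions. Each of these directions pulls the puppy onto the matching strand only.

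\subsection{Cages}

Let $G$ be a plane straight-line graph. A \emph{drain} for a point $h$ is a directed polygonal path in $G$ such that $(h-q)\cdot e>0$ for every point $q$ of each of its segments, endpoints included, where $e$ is the direction of that segment. No point of a drain is stable for $h$, except possibly the last.

Suppose that $G$ is divided into closed \emph{pieces} $H_i$, each a finite union of segments. Distinct pieces may share only finitely many points, called \emph{gates}. Suppose that each piece has a \emph{cage} $Y_i\subset G$, a finite union of closed segments disjoint from $H_i$. The boundary points of $Y_i$ in $G$, called \emph{fences}, must be interior to edges. We call this a \emph{cage system} if two conditions hold.
\begin{enumerate}
\item[(F)] If $q$ is a fence of $Y_i$ and $e$ is the direction that leaves $Y_i$ at $q$, then $(h-q)\cdot e<0$ for all $h\in H_i$.
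\item[(D)] For each gate $g\in H_i\cap H_j$, the symmetric difference of $Y_i$ and $Y_j$ is covered by finitely many drains for $g$, each ending in the interior of $Y_i\cap Y_j$.
\end{enumerate}

\begin{lemma}\label{lem:cage}
Suppose that a finite graph $G$ has a cage system. If initially $h\in H_i$ and $p\in Y_i$, the puppy is never caught, however it breaks ties. The same holds on the track $G+[-\e,\e]^2$ for all sufficiently small $\e>0$.
\end{lemma}

\begin{proof}
We show that at every moment there is an index $i$ with $h\in H_i$ and $p\in Y_i$. This is a closed condition, so it suffices to show that it always persists for a short time.

While the human is in $H_i$, condition (F) ensures that no point near a fence of $Y_i$ is stable, and that a puppy there runs into $Y_i$. So the puppy cannot leave $Y_i$. Now suppose that the human is at a gate shared with $H_j$. Before the human can move, the puppy must reach a stable point of $Y_i$. By (D), this point lies in $Y_i\cap Y_j$, and by (F), it is not a fence of either cage. The invariant therefore persists whichever piece the human enters.

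For the second statement, let $Q=[-\e,\e]^2$ and $\Omega=G+Q$. Near a fence, $\Omega$ is a straight corridor, which we cut perpendicularly at the fence. Let $Y_i^\e$ be the closed part of $\Omega$ that these cuts delimit around $Y_i$, and let $H_i^\e=H_i+Q$. For small $\e$, these two sets are disjoint, and (F) holds for all $h\in H_i^\e$ and all $q$ near the cut. In a corridor, the puppy runs straight toward $h$ or along a wall parallel to $e$. Either way its velocity has a negative component along $e$. Thus the puppy cannot leave $Y_i^\e$ while $h\in H_i^\e$.

Suppose that $h\in H_i^\e\cap H_j^\e$ with $i\ne j$, so that $h$ is within $O(\e)$ of a gate $g\in H_i\cap H_j$. Let $p\in Y_i^\e$ be stable, and write $p=q+z$ with $q\in G$ and $z\in Q$. Since $G+z\subset\Omega$, the point $q$ is stable on $G$ for $h-z$, which is also within $O(\e)$ of $g$. For small $\e$, the drains for $g$ are drains for $h-z$, and a fixed neighborhood of the fences of $Y_i$ and $Y_j$ contains no point stable for $h-z$. As $q$ is within $O(\e)$ of $Y_i$, it lies in $Y_i\cap Y_j$ and outside that neighborhood. Hence $p$ is interior to $Y_i^\e\cap Y_j^\e$, and the previous argument applies.
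\end{proof}

\subsection{The construction}

Let $\lambda$ be a large number. The \emph{module} $M$ consists of three paths starting at the junction $t=(0,0)$: the \emph{tail} $t\,c\,w$, the \emph{upper road} $t\,u_1u_2u_3u_4a_1$, and the \emph{lower road} $t\,v_1v_2v_3a_0$. Their vertices are
\begin{align*}
c&=(-\lambda,90), & w&=c-(60/\lambda,2),\\
u_1&=(286/\lambda,22), & u_2&=u_1+(1/(2\lambda),-4), & u_3&=(8\lambda,-2), & u_4&=(13\lambda,-2),\\
v_1&=(-2/\lambda,-1), & v_2&=(6\lambda,-1), & v_3&=(12\lambda,-56),\\
a_0&=(\lambda^2,-2\lambda^2), & a_1&=a_0+(4\lambda,0).
\end{align*}
The edges $cw$, $tu_1$, $u_1u_2$, and $tv_1$ are \emph{steep}. The long edges $v_3a_0$ and $u_4a_1$ are the \emph{arms}; their directions tend to $(1,-2)$ as $\lambda\to\infty$. All other edges are \emph{flat}.

The glide reflection $\sigma(x,y)=(x+4\lambda,-4\lambda^2-y)$ maps $a_0$ to $a_1$, and $\sigma^2$ is the translation by $(8\lambda,0)$. Let $G_\infty=\bigcup_{k\in\Z}\sigma^kM$. This is a two-way infinite path with one tail attached in each module. A bar denotes the image under $\sigma^{-2}$. The puppy will be in $M$ while the human is in $\bar M$; see Figure~\ref{fig:module}.

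\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.58cm,y=0.85cm,font=\small]
\foreach \s/\col in {-8/gray,0/black}{
\begin{scope}[shift={(\s,0)},thick,draw=\col]
\draw (0,0)--(-1,2.6)--(-1.15,2.1);
\draw (0,0)--(0.25,1.5)--(0.4,1)--(8,-0.7)--(13,-0.7)--(13.4,-3);
\draw (0,0)--(-0.1,-0.35)--(6,-0.35)--(12,-2.2)--(12.15,-3);
\end{scope}}
\node[right] at (0,0.05) {$t$};
\node[above] at (-1,2.6) {$c$};
\node[left] at (-1.15,2.1) {$w$};
\node[above] at (0.3,1.5) {$u_1$};
\node[above right] at (0.4,0.95) {$u_2$};
\node[above] at (8.2,-0.7) {$u_3$};
\node[above] at (13,-0.7) {$u_4$};
\node[left] at (-0.1,-0.2) {$v_1$};
\node[below] at (6,-0.4) {$v_2$};
\node[below left] at (12,-2.2) {$v_3$};
\fill (2,-0.7) circle (1.5pt) node[below] {$g$};
\node[gray] at (-4,1.3) {$\bar M$};
\node at (4,1.3) {$M$};
\end{tikzpicture}
\caption{The modules $\bar M$ and $M$, not to scale, with the arms cut short.}\label{fig:module}
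\end{figure}

We write points near the top of a module as $(\lambda X,Y)$. As $\lambda\to\infty$, the steep edges and the initial portions of the arms become vertical in the coordinates $(X,Y)$.

The drawing is plane for large $\lambda$. Within $M$, the upper road lies above the lower road. The only edges that overlap in the limit are $tu_1$ and $u_1u_2$, and they do not overlap for finite $\lambda$, because $u_2$ lies to the right of $u_1$. The modules $M$ and $\sigma^2M$ share only the range $7\le X\le13$. For $7\le X\le8$, the tail of $\sigma^2M$ lies above $u_2u_3$. For $8\le X\le13$, the module $\sigma^2M$ has $Y\ge-1$, whereas $M$ has $Y\le-2$. The arms start at $X=\dots,12,13,20,21,\dots$ and reach the line $y=-2\lambda^2$ in the same order. Finally, the modules $\sigma^kM$ with $k$ odd lie on the other side of that line.

The midpoints of the four steep edges, at heights $89$, $11$, $20$, and $-\frac12$, cut $M$ into five closed parts. Let $W$ be the part containing $w$, let $J$ be the part containing $c$ and $t$, and let $N$ be the part containing $u_1$. Let $U$ and $V$ be the remaining parts of the upper and lower roads, each \emph{with the last quarter of its arm removed}.

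Let $m_0$ and $m_1$ be the midpoints of the arms ending at $a_0$ and $a_1$. Let $g=(2\lambda,-2)$, a point of the edge $\bar u_3\bar u_4$. We define seven pieces and their cages; the last column is explained in the next subsection.

\begin{center}
\begin{tabular}{llll}
\toprule
 & Piece & Cage & Needed for (F)\\
\midrule
$H_1$ & from $\bar m_0$ to $\bar v_3$ & $V$ & $\delta<-\frac12$\\
$H_2$ & from $\bar v_3$ to $\bar u_1$, with the tail of $\bar M$ & $W\cup J\cup V$ & $\beta<11$\\
$H_3$ & from $\bar u_1$ to $\bar u_2$ & $W\cup J\cup N\cup U$ & $\delta>-\frac12$\\
$H_4$ & from $\bar u_2$ to $g$ & $W\cup U$ & $\alpha<89$, $\kappa<20$\\
$H_5$ & from $g$ to $\bar u_4$ & $W\cup J\cup N\cup U$ & $\delta>-\frac12$\\
$H_6$ & from $\bar u_4$ to $\bar m_1$ & $U$ & $\kappa<20$\\
$H_7$ & the two half-arms meeting at $\bar a_1$ & $Y_7$ & \\
\bottomrule
\end{tabular}
\end{center}

Here $Y_7$ consists of the two arms meeting at $a_1$, each truncated to the three quarters nearest $a_1$. The images of these pieces under all powers of $\sigma$ cover $G_\infty$. Each image receives the corresponding image of the cage. Every piece is disjoint from its cage.

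\subsection{Checking the cages}

\begin{lemma}\label{lem:check}
For all sufficiently large $\lambda$, these pieces and cages form a cage system on $G_\infty$.
\end{lemma}

\begin{proof}
Conditions (F) and (D) need to be checked only at endpoints of segments. Up to symmetry they amount to finitely many strict inequalities, so it suffices to verify them in the limit $\lambda\to\infty$.

\medskip\noindent\emph{The forces.}
Let $h=(\lambda X,Y)$ with $X$ and $Y$ bounded. On a flat edge, the puppy is drawn toward the abscissa $X$. The upward directions of $cw$, $tu_1$, $u_1u_2$, and $tv_1$ are $(30/\lambda,1)$, $(13/\lambda,1)$, $(-1/(8\lambda),1)$, and $(2/\lambda,1)$. If $q$ is the point at height $z$ on one of these edges and $e$ is its upward direction, then $(h-q)\cdot e$ tends to $\alpha-z$, $\beta-z$, $\kappa-z$, or $\delta-z$, respectively, where
\[
\alpha=Y+30X+30,\qquad \beta=Y+13X,\qquad \kappa=Y-X/8,\qquad \delta=Y+2X.
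\]
So on these four edges the puppy is drawn toward the heights $\alpha$, $\beta$, $\kappa$, and $\delta$. This gives the last column of the table above. We need the following limiting values.

\begin{center}
\begin{tabular}{crrrrrr}
\toprule
$h$ & $X$ & $Y$ & $\alpha$ & $\beta$ & $\kappa$ & $\delta$\\
\midrule
$\bar v_3$ & $4$ & $-56$ & $94$ & $-4$ & $-56.5$ & $-48$\\
$\bar u_1$ & $-8$ & $22$ & $-188$ & $-82$ & $23$ & $6$\\
$\bar u_2$ & $-8$ & $18$ & $-192$ & $-86$ & $19$ & $2$\\
$\bar u_3$ & $0$ & $-2$ & $28$ & $-2$ & $-2$ & $-2$\\
$g$ & $2$ & $-2$ & $88$ & $24$ & $-2.25$ & $2$\\
$\bar u_4$ & $5$ & $-2$ & $178$ & $63$ & $-2.625$ & $8$\\
\bottomrule
\end{tabular}
\end{center}

At the other vertices $\bar v_2,\bar v_1,\bar t,\bar c,\bar w$ of $H_2$, the values of $\beta$ are $-27$, $-105$, $-104$, $-27$, and $-29$.

If $h$ is $\bar m_0$ or $\bar m_1$, the direction toward $h$ from any point of a steep or flat edge of $M$ tends to $(1,-2)$. The puppy is then drawn downward on every steep edge and rightward on every flat edge. Together with the values above, this proves (F) for all fences on steep edges.

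\medskip\noindent\emph{The five gates near the top.}
The following drains establish (D). In each case we list the inequalities that make them drains.
\begin{itemize}
\item At $\bar v_3$, the cages differ by $W\cup J$. Use $w\,c\,t\,v_1$ and $u_1t\,v_1$. Here $\alpha>90$, $X>0$, $\beta<0$, and $\delta<-1$.
\item At $\bar u_1$, the cages differ by $V\cup N\cup U$. Use both entire roads, directed toward $t$. Here $X<0$, $\kappa>22$, $\beta<0$, and $\delta>0$. On the arms, let $e\approx(1,-2)$ be the downward direction. Then $(h-q)\cdot e\le-20\lambda+O(1)$ at the top of either arm, and this quantity decreases along the arm.
\item At $\bar u_2$, the cages differ by $J\cup N$. Use $u_1t\,c\,w$, $v_1t\,c\,w$, and the portion of $u_1u_2$ from $u_1$ down to height $19.5$. Here $\beta<0$, $\delta>0$, $X<-1$, $\alpha<88$, and $\kappa=19$.
\item At $g$, the cages differ by $J\cup N$. Use $c\,t\,u_1u_2$, $v_1t\,u_1u_2$, and the portion of $cw$ from $c$ down to height $88.5$. Here $X>0$, $\delta>0$, $\beta>22$, $\kappa<18$, and $\alpha=88$.
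\item At $\bar u_4$, the cages differ by $W\cup J\cup N$. Use $w\,c\,t\,u_1u_2$ and $v_1t\,u_1u_2$. Here $\alpha>90$, $X>0$, $\delta>0$, $\beta>22$, and $\kappa<18$.
\end{itemize}
Each of these drains ends in the interior of both cages.

\medskip\noindent\emph{The arms.}
Move $a_0$ to the origin and scale by $\lambda^{-2}$. In the limit, all four arms of $M$ and $\bar M$ become the segment $\{\theta(-1,2):0\le\theta\le1\}$, and the rest of these modules shrinks to the point $\theta=1$. The adjoining arms below the axis become the mirror segment $\{\theta(-1,-2):0\le\theta\le1\}$. The two segments meet at an obtuse angle, since $(-1,2)\cdot(-1,-2)=-3$.

The arm fences of $U$ and $V$ are at $\theta=\frac14$, while $H_1,\dots,H_6$ have $\theta\ge\frac12$. The fences of $Y_7$ are at $\theta=\frac34$ on the two segments, while $H_7$ has $\theta\le\frac12$ on both. Since the angle is obtuse, (F) holds at all these fences.

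The remaining gates $\bar m_0$ and $\bar m_1$ are at $\theta=\frac12$. Each needs two drains. The first starts at the steep fence of $V$ or $U$, respectively, and follows the road down to $\theta=\frac58$. The second starts at $\theta=\frac34$ on the mirror arm, passes through $a_0$ or $a_1$, and climbs to $\theta=\frac38$. It is a drain because the angle is obtuse. The two cages share the portion $\frac14\le\theta\le\frac34$ of the arm, so (D) holds.
\end{proof}

\subsection{Losing puppies on graphs and in polygons}

\begin{theorem}\label{thm:lose}
Each of the following tracks exists and has an initial configuration from which the human can never catch the puppy, however the puppy breaks ties:
\begin{enumerate}
\item[\textup{(a)}] a connected plane straight-line graph of maximum degree three, consisting of one cycle with pendant paths;
\item[\textup{(b)}] a polygon with exactly one hole.
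\end{enumerate}
\end{theorem}

\begin{proof}
Fix $\lambda$ as in Lemma~\ref{lem:check}. Modulo the translation $\sigma^2$, the cage system on $G_\infty$ is certified by finitely many strict inequalities. For large $n$, Lemma~\ref{lem:wrap} therefore gives a plane straight-line graph $G$ with a cage system, consisting of one cycle and $2n$ tails. For small $\e$, the set $G+[-\e,\e]^2$ is a polygon with exactly one hole. Lemma~\ref{lem:cage} applies to both tracks.
\end{proof}

\section{Further questions}

The walks in Theorem~\ref{thm:catch} reverse direction finitely often, but our proof gives no bound on how often. In particular, we do not settle the conjectures of~\cite{puppies} that no reversal is ever needed, and that two laps in one direction followed by two in the other always succeed.

The puppy in Theorem~\ref{thm:cusp} relies on its freedom of choice at the cusps. Is there a simple closed curve, of any regularity, on which the puppy escapes however it breaks ties?

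Our graph has many tails and many edge directions. Can the human always win on a cycle with a single pendant path? Two perpendicular edge directions guarantee a capture~\cite{oos}. What is the smallest number of directions that permits an escape?

\end{document}
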